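\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\idealq}{\mathfrak{q}}
\newcommand{\idealb}{\mathfrak{b}}
\newcommand{\idealc}{\mathfrak{c}}
\newcommand{\fppf}{{\text{\rm fppf}}}
\newcommand{\sob}{{\text{\rm sob}}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
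\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dirlim}{\varinjlim}

\begin{document}

\title{Recovering schemes from the fppf topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer proved that the small fppf topos of a scheme determines the underlying topological space.
We show that it determines the scheme itself, provided that the generic points of positive characteristic are reduced:
each equivalence with the small fppf topos of another scheme comes from a unique isomorphism.
This covers all reduced schemes and all schemes that are flat over the integers, without any finiteness assumption.
For arbitrary schemes, we show that an equivalence comes from an isomorphism as soon as it does so at the generic points.
\end{abstract}

\maketitle
\tableofcontents

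\section*{Introduction}

A scheme $X$ gives rise to several topoi, and one may ask how much of $X$ survives in each of them once the
structure sheaf is forgotten. The Zariski topos retains precisely the underlying space.
The \'etale topos does not notice universal homeomorphisms, and it is the same for all separably closed fields.
Nevertheless, by work of Voevodsky \cite{Voe} and of Carlson, Haine and Wolf \cite{CHW}, the \'etale topos relative to an
infinite finitely generated ground field recovers schemes of finite type up to universal homeomorphism.

The flat topology was taken up by Schr\"oer \cite{Sch}, and also by Gabber and Kelly \cite{GK}.
Let $X_\fppf$ be the \emph{small fppf topos}, whose site consists of the flat $X$-schemes that are locally of finite presentation.
The main result of \cite{Sch} is an identification
$$
|X_\fppf|_\sob=X
$$
of the sobrified space of points with the underlying space of $X$. In particular, an equivalence between the fppf topoi
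of two schemes yields a homeomorphism. Our goal is to promote this homeomorphism to an isomorphism of schemes.
By a \emph{generic point} we always mean the generic point of an irreducible component.

\begin{maintheorem}[see Thm.\ \ref{main}]
Let $X$ be a scheme whose local ring at each generic point is a field or contains $\QQ$, and let $Y$ be an arbitrary scheme.
Then every equivalence of categories $\Phi:Y_\fppf\ra X_\fppf$ is isomorphic to the pullback $f^*$ along a unique
isomorphism $f:X\ra Y$. The isomorphism $\Phi\simeq f^*$ is unique as well.
\end{maintheorem}

The assumption holds for all reduced schemes, and for all schemes flat over $\ZZ$, in particular for all $\QQ$-schemes.
No finiteness condition is imposed, and $\Phi$ need not be compatible with any further structure.
So, unlike the \'etale topos, the fppf topos separates $\bar{\QQ}$ from $\mathbb{C}$, an imperfect field from its perfect closure,
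and a cuspidal curve from its normalization. Moreover, the group of isomorphism classes of its autoequivalences is the automorphism group of $X$.

Statements of the same shape are known for categories of schemes over a base, by Mochizuki \cite{Moc},
Aizenbud and Gal \cite{AG}, van Dobben de Bruyn \cite{Dob} and Yuji \cite{Yuj}.
There every object is a scheme from the outset, and one can work with spectra of fields and with closed subschemes.
In our situation these are usually absent from the site, and it is not clear a priori that $\Phi$ takes representable sheaves to representable sheaves.
We therefore regard the two structure sheaves as ring objects $R$ and $S$ in a single topos, and construct an isomorphism between them.
The first half of the argument works for all schemes:

\begin{maintheorem}[see Cor.\ \ref{generic criterion}]
Let $X$ and $Y$ be arbitrary schemes. An equivalence $Y_\fppf\ra X_\fppf$ comes from an isomorphism $X\ra Y$ if and only if
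the induced equivalences over the local rings at the generic points come from isomorphisms.
\end{maintheorem}

At the generic points, we use jets and the theory of commutative group schemes to produce ring homomorphisms between $R$ and $S$.
This suffices in characteristic zero. Over a field of characteristic $p>0$ we only get homomorphisms $R\ra S\ra R$ whose composite is a power
of Frobenius, and have to rule out that $S$ sits strictly between two consecutive Frobenius quotients of $R$.
The obstruction is a property of finite flat algebras:

\begin{maintheorem}[see Cor.\ \ref{curvilinear p}]
Let $k$ be an algebraically closed field of characteristic $p>0$. Each nonzero finite flat algebra over $k[x]/(x^p)$
admits a $k$-algebra homomorphism to some $k[y]/(y^n)$ that does not kill $x$.
\end{maintheorem}

One would like to have the first theorem for all schemes, and we fall short of this.
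By the second theorem, what remains is exactly the case of nonreduced local rings of dimension zero with residue characteristic $p>0$,
such as $\ZZ/p^2\ZZ$ or $\FF_p[\epsilon]$. For these we have neither a proof nor a counterexample.

The paper is organized as follows:
Section \ref{recollection} collects the required facts on the small fppf topos.
In Section \ref{two sheaves} we translate the problem into the comparison of two ring objects, and
in Section \ref{extension} we reduce it to the generic points.
Section \ref{construction} contains the construction of ring homomorphisms and settles characteristic zero.
The result on finite flat algebras is proved in Section \ref{curvilinear}, which is independent of the rest.
It is applied to fields of positive characteristic in Section \ref{positive}, where the proof of the main theorem is completed.

\section{Recollection: The small fppf topos}
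\label{recollection}

We work in a fixed universe containing the schemes in question. Let $X$ be a scheme.
The objects of its \emph{site} are the flat $X$-schemes locally of finite presentation. All $X$-morphisms are allowed,
and the coverings are the jointly surjective families of flat morphisms.
We identify objects of the site with the sheaves they represent, write $e$ for the terminal sheaf, and put $\Gamma(F,G)=\Hom(F,G)$
for arbitrary sheaves $F$ and $G$. Our starting point is the following form of Schr\"oer's result:

\begin{theorem}[\cite{Sch}, Theorem 2.3 and Proposition 3.2]
\label{locale}
The subobjects of $e\in X_\fppf$ are precisely the open subschemes of $X$.
\end{theorem}

If $X'\ra X$ is \'etale, then $X_\fppf/X'=X'_\fppf$. By descent, the finite locally constant sheaves are precisely the finite \'etale $X$-schemes.
By \emph{passage to the limit} we refer to \cite{EGA}, Theorems 8.8.2, 8.10.5 and 11.2.6: over a filtered direct limit of rings,
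finitely presented algebras and their homomorphisms come from a finite stage, and so do flatness and faithful flatness.

An \emph{affine object} is an affine scheme belonging to the site. The affine objects generate the topos.
If $F\ra U$ is an epimorphism onto an affine object, then some faithfully flat morphism of affine objects $U'\ra U$ lifts to $F$.
On affine objects, the sheaf axiom only involves finite sums and such morphisms $U'\ra U$, so filtered direct limits are computed sectionwise.
Hence the affine objects are \emph{compact}, which means that $\Gamma(U,-)$ commutes with filtered direct limits.
The same follows for all quasicompact and quasiseparated schemes in the site.

\begin{lemma}
\label{presentation}
Each compact object $F$ is the coequalizer of some diagram $U_1\rightrightarrows U_0$ of affine objects.
\end{lemma}

\proof
The sheaf $F$ is a filtered union of images of affine objects, so there is an epimorphism $U_0\ra F$ from an affine object.
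Likewise, $U_0\times_FU_0$ is a filtered union of images $E_i$ of affine objects. Then $F=\dirlim Q_i$, where $Q_i$ is the coequalizer
of $E_i\rightrightarrows U_0$. For large $i$, the identity of $F$ lifts to a morphism $F\ra Q_i$ whose restriction to $U_0$ is the projection.
This lift is an epimorphism and has a left inverse, so $F=Q_i$.
\qed

\medskip
Write $R$ for the structure sheaf, which is represented by $\AA^1_X$. Suppose that $X=\Spec(A)$.
For an $A$-module $M$, the tensor product $R\otimes_AM$ in the topos takes the value $C\otimes_AM$ on an affine object $\Spec(C)$.
It is exact in $M$, because $C$ is flat, and it commutes with filtered direct limits.
By flat descent, torsors under $R\otimes_AM$ over affine objects are trivial. We have
$$
\Gamma(R^n,R\otimes_AM)=M[x_1,\ldots,x_n].
$$
If $\Lambda$ is a field over $A$ and $F,F'$ are compact, Lemma \ref{presentation} yields the K\"unneth formula
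\begin{equation}
\label{kunneth}
\Gamma(F\times F',R\otimes_A\Lambda)=\Gamma(F,R\otimes_A\Lambda)\otimes_\Lambda\Gamma(F',R\otimes_A\Lambda).
\end{equation}

\begin{lemma}
\label{polynomial}
Let $\Lambda$ be an $A$-algebra, and let $g\in\Lambda[x]$ define a ring homomorphism $R\ra R\otimes_A\Lambda$.
\begin{enumerate}
\item If $\Lambda$ is a field, then $g=x$ in characteristic zero, and $g=x^{p^\nu}$ for some $\nu\geq0$ in characteristic $p>0$.
\item If $g(h(x))=x$ for some $h\in\Lambda[x]$, then $g=x$.
\end{enumerate}
\end{lemma}

\proof
The equations $g(xy)=g(x)g(y)$ and $g(1)=1$ say that the coefficients of $g$ are orthogonal idempotents with sum one.
Over a field we get $g=x^n$, and additivity gives (1). In (2), we get $g=x$ over each residue field of $\Lambda$.
An idempotent lying in all prime ideals is zero, so $g=x$.
\qed

\medskip
For an open subscheme $O\subset X$ and a sheaf $F$, the exponential $F^O$ is the sheaf $U\mapsto\Gamma(U\times O,F)$.
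Given a point $\xi\in X$, we put $X_\xi=\Spec(\O_{X,\xi})$.

\begin{lemma}
\label{localization}
Suppose that $X$ is quasicompact and quasiseparated. Then the direct image functor identifies $(X_\xi)_\fppf$ with the full
subcategory of all $F\in X_\fppf$ for which $F\ra F^O$ is bijective for every open neighborhood $O$ of $\xi$.
The structure sheaf corresponds to $R_\xi=\dirlim_OR^O$.
\end{lemma}

\proof
Such sheaves $F$ are direct images from each neighborhood, so for the first assertion we may assume $X=\Spec(A)$.
Let $\primid$ be the prime ideal for $\xi$. The condition means that $F$ inverts the maps $C\ra C_a$ for all affine objects $\Spec(C)$ and all $a\in A\smallsetminus\primid$.
By passage to the limit, inverting these maps gives the category of affine objects over $A_\primid$, and all finite coverings
in the latter category come from coverings over $A$. This proves the first assertion.
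The second follows by evaluating on affine objects.
\qed

\section{Topoi with two structure sheaves}
\label{two sheaves}

From now on, $\Phi:Y_\fppf\ra X_\fppf$ is an equivalence of categories, and we use it to identify both sides with a single topos $\shE$.
It carries two ring objects, the structure sheaf $R$ of $X$ and the structure sheaf $S$ of $Y$.
It also has two kinds of affine objects, which we call \emph{$X$-affine} and \emph{$Y$-affine}.
Both kinds are compact, so by Lemma \ref{presentation} each object of one kind is a quotient of an object of the other kind.
Schemes are sober, so Theorem \ref{locale} identifies the underlying spaces of $X$ and $Y$.

Let us say that $\Phi$ is \emph{algebraic} if the ring objects $R$ and $S$ are isomorphic.

\begin{proposition}
\label{algebraic}
\begin{enumerate}
\item If $R$ and $S$ become isomorphic as ring objects over each member of an \'etale covering of $X$, then $\Phi$ is algebraic.
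\item The equivalence $\Phi$ is algebraic if and only if $\Phi\simeq f^*$ for some isomorphism $f:X\ra Y$.
In this case, both $f$ and the isomorphism $\Phi\simeq f^*$ are unique.
\end{enumerate}
\end{proposition}

\proof
By Lemma \ref{polynomial}, the ring $R$ has no nontrivial automorphism over any \'etale $X$-scheme.
Therefore local isomorphisms glue, which gives (1).

Let $\sigma:S\ra R$ be an isomorphism. On open sets it yields an isomorphism of ringed spaces $f:X\ra Y$.
Let $V=\Spec(D)$ be a $Y$-affine object lying over an affine open set $O=\Spec(B)\subset Y$.
For $F\in\shE$, the set $\Hom(F,V)$ is empty unless $F\ra e$ factors over $O$, and in that case
$$
\Hom(F,V)=\Hom_B(D,\Gamma(F,S)).
$$
Indeed, this holds for $Y$-affine $F$, and both sides turn direct limits into inverse limits.
The scheme $f^*(V)$ has the same description in terms of $R$. Thus $\sigma$ gives isomorphisms $\Phi(V)\simeq f^*(V)$, natural in $V$.
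These $V$ generate the topos, so $\Phi\simeq f^*$. The converse is clear.

Finally, let $\gamma:f_1^*\ra f_2^*$ be an isomorphism. Then $f_1$ and $f_2$ agree on the underlying spaces.
On the structure sheaf of $Y$, the transformation $\gamma$ gives a ring automorphism of $R$, which must be the identity.
Naturality with respect to local sections shows $f_1=f_2$. Moreover, $\gamma$ is the identity on the objects $\AA^n_O$ and on their subobjects.
These include the generators $V$, so $\gamma=\id$.
\qed

\medskip
Let $\xi\in X$, and replace $X$ by an affine neighborhood. Then $Y$ is quasicompact and quasiseparated, because these are topological properties.
The subcategory in Lemma \ref{localization} is described in terms of $\shE$ alone. So $\Phi$ induces an equivalence
$$
\Phi_\xi:(Y_\xi)_\fppf\lra(X_\xi)_\fppf,
$$
for which the two structure sheaves are $R_\xi$ and $S_\xi$.

\begin{lemma}
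\label{spreading}
The equivalence $\Phi$ is algebraic if and only if $\Phi_\xi$ is algebraic for all $\xi\in X$.
\end{lemma}

\proof
The condition is clearly necessary. Conversely, let $\sigma:S_\xi\ra R_\xi$ be an isomorphism, with $X$ affine.
The objects $S^n$ are compact, so the composite $S\ra S_\xi\ra R_\xi$ factors over a ring homomorphism $S\ra R^O$
for some open neighborhood $O$. This is the same as a homomorphism $\sigma_O:S|O\ra R|O$.
It induces $\sigma$, because $S\ra S^{O'}$ is bijective over $O'$ for each neighborhood $O'$, so that a morphism $S_\xi\ra R_\xi$
is determined by its restriction to $S$. In the same way, $\sigma^{-1}$ comes from some $\tau_O$.
The morphism $S\ra S^O$ given by $\tau_O\sigma_O$ becomes equal to the canonical one in $S_\xi$, so $\tau_O\sigma_O=\id$ after shrinking $O$.
Likewise we achieve $\sigma_O\tau_O=\id$. Now apply Proposition \ref{algebraic}.
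\qed

\section{Extension from the generic points}
\label{extension}

In this section we assume $X=\Spec(A)$ and $Y=\Spec(B)$, except in the final corollary.
The idea is to compare $R$ and $S$ after a change of coefficients. The coefficient rings need not be flat.

\begin{definition}
A \emph{comparison} over a ring $\Lambda$ consists of homomorphisms $A\ra\Lambda\leftarrow B$ and an isomorphism of
$\Lambda$-algebra objects $S\otimes_B\Lambda\ra R\otimes_A\Lambda$.
An $A$-algebra is called \emph{matched} if its structure map is part of a comparison.
\end{definition}

Any ring homomorphism $\sigma:S\ra R\otimes_A\Lambda$ induces a map $B\ra\Lambda$ on global sections, and hence a homomorphism
$\tilde{\sigma}:S\otimes_B\Lambda\ra R\otimes_A\Lambda$. A comparison on the $A$-algebra $\Lambda$ amounts to some $\sigma$
for which $\tilde{\sigma}$ is bijective. By base change, all algebras over a matched algebra are matched.

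\begin{lemma}
\label{finite limits}
An $A$-algebra carries at most one comparison. Finite inverse limits of matched $A$-algebras are matched.
\end{lemma}

\proof
Let $\sigma_1$ and $\sigma_2$ be two comparisons. The ring homomorphisms $\tilde{\sigma}_2^{-1}\sigma_1$ and $\tilde{\sigma}_1^{-1}\sigma_2$
are given by polynomials in $\Lambda[x]$ whose composite is $x$. Lemma \ref{polynomial}, applied to $Y$, shows $\sigma_1=\sigma_2$.
Consequently the comparisons on a finite diagram of matched algebras are compatible.
They pass to the inverse limit, because $R\otimes_A-$ and $S\otimes_B-$ are exact.
\qed

\begin{lemma}
\label{filtered}
If a filtered direct limit $\Lambda=\dirlim\Lambda_i$ of $A$-algebras is matched, then some $\Lambda_i$ is matched.
\end{lemma}

\proof
By compactness, the comparison $\sigma$ comes from ring homomorphisms $\sigma_i:S\ra R\otimes_A\Lambda_i$ for large $i$.
These turn the $\Lambda_i$ into a system of $B$-algebras. For the same reason, the restriction of $\tilde{\sigma}^{-1}$ to $R$ comes from ring homomorphisms
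$\tau_i:R\ra S\otimes_B\Lambda_i$. The polynomial $\tilde{\sigma}_i\tau_i$ becomes $x$ in the limit, so it equals $x$ for large $i$.
Taking global sections, we see that $\tau_i$ then induces the given map $A\ra\Lambda_i$.
So $\tilde{\tau}_i$ is defined on $R\otimes_A\Lambda_i$ and is a right inverse for $\tilde{\sigma}_i$.
After increasing $i$, the polynomial $\tilde{\tau}_i\sigma_i$ equals $x$ as well.
\qed

\medskip
The next lemma rests on the rigidity of the affine line as a ring object; see \cite{Mon} for related rigidity statements.

\begin{lemma}
\label{square zero}
Let $\Lambda'\ra\Lambda$ be a surjection of $A$-algebras whose kernel $M$ has square zero. If $\Lambda$ is matched, so is $\Lambda'$.
\end{lemma}

\proof
Let $\sigma$ be the comparison over $\Lambda$. It identifies the kernel $N=R\otimes_AM$ of $R\otimes_A\Lambda'\ra R\otimes_A\Lambda$
with $S\otimes_BM$. Torsors under this sheaf over the $Y$-affine object $S$ are trivial,
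so $\sigma$ lifts to a morphism of sheaves of sets $g:S\ra R\otimes_A\Lambda'$.
Note that $g(x)$ acts on $N$ as multiplication by $x$, and that the morphisms $S^n\ra N$ are the polynomials with coefficients in $M$.

Put $\beta(x,y)=g(xy)-g(x)g(y)\in M[x,y]$. Expanding $g(xyz)$ in two ways, we get
$$
z\beta(x,y)+\beta(xy,z)=x\beta(y,z)+\beta(x,yz).
$$
Let $h(x)$ be the coefficient of $z^1$ in $\beta(x,z)$. Comparing the coefficients of $z^1$ in the preceding equation gives
$\beta(x,y)+h(xy)=xh(y)+yh(x)$. So after replacing $g$ by $g+h$ we may assume that $g$ is multiplicative.
Then $\alpha(x,y)=g(x+y)-g(x)-g(y)\in M[x,y]$ satisfies $\alpha(xz,yz)=z\alpha(x,y)$, and thus is a linear form.
Since $\alpha(x,0)=\alpha(0,x)=-g(0)$ is constant, we have $\alpha=0$. Finally, $g(1)$ is an idempotent lifting $1$, hence $g(1)=1$.

So $g$ is a ring homomorphism. The induced map $\tilde{g}$ is a morphism of extensions that is bijective on the subobject $S\otimes_BM$
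and on the quotient $S\otimes_B\Lambda$. Hence it is bijective.
\qed

\begin{lemma}
\label{normal}
Let $\Lambda$ be an $A$-algebra that is a normal domain. If its field of fractions $K$ is matched, so is $\Lambda$.
\end{lemma}

\proof
It suffices to show that each ring homomorphism $\sigma:S\ra R\otimes_AK$ takes values in the subsheaf $R\otimes_A\Lambda$.
Indeed, for the comparison over $K$ this makes $\Lambda$ a $B$-algebra. The same statement with $X$ and $Y$ interchanged then shows
that $\tilde{\sigma}^{-1}$ sends $R$ to $S\otimes_B\Lambda$.

Choose an epimorphism $U=\Spec(C)\ra S$ from an $X$-affine object, and let $s\in C\otimes_AK$ be its composite with $\sigma$.
We have to prove $s\in C\otimes_A\Lambda$. The product map $U\times U\ra S$ lifts to $U$ over some faithfully flat $X$-affine cover $\Spec(C')\ra U\times U$.
This gives a homomorphism $\mu:C\ra C'$ with
$$
\mu(s)=s\otimes s\quad\text{in }C'\otimes_AK.
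$$
From here on the problem is one of commutative algebra, and we base-change $C$ and $C'$ to $\Lambda$.
The ring $\Lambda$ is the filtered union of its finitely generated normal subrings. By passage to the limit we may assume that it is noetherian.
In what follows, tensor products are over $\Lambda$.

The ideal $\idealc=\{a\in\Lambda\mid as\in C\}$ is nonzero, and multiplication by $s$ embeds $\Lambda/\idealc$ into $C_K/C$.
Tensoring with the flat module $C$, we get
$$
\{c\in C\mid c\otimes s\in C\otimes C\}=\idealc C.
$$
For $a\in\idealc$, the element $as\otimes s=\mu(as)$ lies in $C'\cap(C\otimes C)_K$. By faithful flatness this intersection is $C\otimes C$.
Hence $as\in\idealc C$, and we have shown $s\idealc\subset\idealc C$.
Since $C$ is flat and $\idealc$ is finitely generated, it follows that $s\in C\otimes(\idealc:_K\idealc)$.
But $(\idealc:_K\idealc)=\Lambda$, by normality.
\qed

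\begin{theorem}
\label{matched generic}
Suppose that for each minimal prime ideal $\idealq\subset A$, some field extension of $\kappa(\idealq)$ is matched. Then $\Phi$ is algebraic.
\end{theorem}

\proof
We first show that $A$ is matched. Suppose not. By Lemma \ref{filtered} and Zorn's Lemma, there is an ideal $\primid\subset A$
that is maximal among those for which $A/\primid$ is not matched. The zero ring is matched, so $\primid\neq A$.
Suppose that $\idealb_1\idealb_2\subset\primid$ for two strictly larger ideals $\idealb_i$.
Then $A/(\idealb_1\cap\idealb_2)$ is a fiber product of matched algebras, and $(\idealb_1\cap\idealb_2)^2\subset\primid$.
By Lemmas \ref{finite limits} and \ref{square zero}, $A/\primid$ would be matched. So $\Lambda=A/\primid$ is a domain.

Choose a minimal prime $\idealq\subset\primid$, a matched field $K\supset\kappa(\idealq)$, and a valuation ring of $K$ dominating $(A/\idealq)_\primid$.
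This valuation ring is matched by Lemma \ref{normal}, and so is its residue field $K'$.
The field of fractions $\kappa(\primid)$ of $\Lambda$ is the equalizer of $K'\rightrightarrows K'\otimes_{\kappa(\primid)}K'$, hence it is matched.
By Lemma \ref{normal}, the normalization of $\Lambda$ is matched. By Lemma \ref{filtered}, the same holds for some finite birational extension $\Lambda\subset\Lambda_1$.
Its conductor $\idealc$ is nonzero, so $\Lambda/\idealc$ is matched, by maximality of $\primid$. Therefore
$\Lambda=\Lambda_1\times_{\Lambda_1/\idealc}\Lambda/\idealc$ is matched, a contradiction.

Next, note that our assumption is symmetric in $X$ and $Y$. Indeed, for a comparison over a field $K$, the maps $A\ra K\leftarrow B$ determine the same point of the
common underlying space: its neighborhoods are the open sets over which $R\otimes_AK\simeq S\otimes_BK$ is nonzero.
So we have a comparison over $A$, with structure maps $\id_A$ and $u:B\ra A$, and also one over $B$, with structure maps $v:A\ra B$ and $\id_B$.
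The base change of the former along $v$ is a comparison on the $A$-algebra $B$, so uniqueness gives $vu=\id_B$.
Symmetrically, $uv=\id_A$. Hence $S=S\otimes_BA\simeq R$.
\qed

\begin{corollary}
\label{generic criterion}
Let $X$ and $Y$ be arbitrary schemes. Then $\Phi$ is algebraic if and only if $\Phi_\eta$ is algebraic for each generic point $\eta\in X$.
\end{corollary}

\proof
Only the sufficiency needs proof. By Lemma \ref{spreading}, we may assume that $X$ and $Y$ are the spectra of local rings $A$ and $B$.
Then $R_\eta=R\otimes_AA_\eta$ and $S_\eta=S\otimes_BB_\eta$. An isomorphism between these rings identifies $B_\eta$ with $A_\eta$, and is a comparison over $A_\eta$.
So $\kappa(\eta)$ is matched, and the theorem applies.
\qed

\section{Construction of homomorphisms}
\label{construction}

We are thus reduced to the case that the underlying space is a singleton. In this section,
$X=\Spec(A)$ and $Y=\Spec(B)$ for local rings of dimension zero, with residue fields $k$ and $l$.
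Such a ring is the filtered union of Artin local subrings, obtained by localizing finitely generated subrings.
A priori, it is not even clear that there are nonconstant morphisms $R\ra S$. We obtain them by rescaling jets.

\begin{lemma}
\label{nonconstant}
Suppose that $A$ is a field or contains $\QQ$. Then there is an object $F$ and a morphism $R\times F\ra S$ that does not factor over the projection to $F$.
\end{lemma}

\proof
Choose an epimorphism $V\ra R$ from a $Y$-affine object, and a faithfully flat $X$-affine cover $U=\Spec(C)\ra R$ that lifts to $V$.
Let $r\in C$ be the function defining $U\ra R$. We claim that there is a flat $A$-algebra $C'$ of finite presentation and an $A$-algebra homomorphism
$$
u:C\lra C'[y]/(y^n)\quad\text{with}\quad u(r)\notin C'.
$$
If $A=k$ is a field, choose an integral curve in $U\otimes\bar{k}$ on which $r$ is not constant, expand functions as power series at a smooth point, and truncate.
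This gives $u$, with $C'$ a finite extension of $k$.

Suppose now that $\QQ\subset A$. By passage to the limit, $C=C_0\otimes_{A_0}A$ for some Artin local subring $A_0\subset A$ and some
faithfully flat $A_0[r]$-algebra $C_0$ of finite type. Let $\idealq\subset C_0$ be a minimal prime.
By flatness, $r\in\kappa(\idealq)$ is transcendental over the residue field of $A_0$.
In characteristic zero, this gives an $A_0$-derivation $C_0\ra\kappa(\idealq)$ that does not kill $r$.
Clearing denominators, we may assume that it takes values in $C_0/\idealq$. This module embeds into $C_0$, because $\idealq$ is an associated prime.
By base change we get an $A$-derivation $\theta:C\ra C$, and $\theta(r)\neq0$ since $C_0\subset C$.
Now take $C'=C$, $n=2$ and $u(c)=c+\theta(c)y$. This proves the claim.

Let $F$ be the spectrum of $C'[y]/(y^n)$, and let $R\times F\ra F$ be given by $y\mapsto xy$. The composite
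$$
R\times F\lra F\lra U\lra V\lra R
$$
depends on $x$, since $u(r)\notin C'$. So $R\times F\ra V$ does not factor over the projection to $F$.
As $V$ is a subobject of some $S^m$, one of the coordinates of this morphism has the desired property.
\qed

\begin{proposition}
\label{homomorphism}
Suppose that $A$ is a field or contains $\QQ$, and let $\Omega$ be an algebraic closure of $l$. Then there is a ring homomorphism $R\ra S\otimes_B\Omega$.
\end{proposition}

\proof
Consider the $\Omega$-algebra $H=\Gamma(R,S\otimes_B\Omega)$. We first show $H\neq\Omega$.
By Lemma \ref{presentation}, $R$ is a coequalizer of $Y$-affine objects $\Spec(D_1)\rightrightarrows\Spec(D_0)$.
If $H=\Omega$, the complex of flat modules
$$
0\lra B\lra D_0\lra D_1
$$
becomes exact after tensoring with $\Omega$. It comes from a complex of flat modules over some Artin local subring $B_0\subset B$,
which then becomes exact over the residue field of $B_0$. By d\'evissage, it becomes exact after tensoring with any $B_0$-module.
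This gives $\Gamma(R\times F,S)=\Gamma(F,S)$ for all $Y$-affine $F$, and hence for all $F$. But this contradicts Lemma \ref{nonconstant}.

Next we check that $H$ has no idempotents besides $0$ and $1$. An idempotent is a section of $S\otimes_Bl'$ for some finite extension $l'$ of $l$.
We may take $l'$ separable, because an idempotent equals its powers. Then $l'=B'\otimes_Bl$ for a finite \'etale local $B$-algebra $B'$. Put $e'=\Spec(B')$.
For each $Y$-affine $V$, the schemes $V\otimes_Bl'$ and $V\times e'$ are homeomorphic.
So our idempotent corresponds to a decomposition of $R\times e'$ into a sum of two subobjects.
The sheaf $e'$ is connected and finite locally constant, hence it is also a connected finite \'etale $X$-scheme.
The affine line $R\times e'$ over this scheme is connected, so the decomposition is trivial.

By the K\"unneth formula \eqref{kunneth} for $Y$, we may regard $h(x+y)$ and $h(xy)$ as elements of $H\otimes H$, for each $h\in H$.
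The first of these operations makes $G=\Spec(H)$ a commutative affine group scheme over $\Omega$.
Let $M\subset H$ be the subspace of additive functions. We claim $M\neq0$.
A commutative affine group scheme over an algebraically closed field that has no nonzero homomorphism to the additive group is diagonalizable
(\cite{DG}, Chapter IV, \S1 and \S3). So if $M=0$, the characters of $G$ form a basis of $H$. For a character $\chi$, write
$$
\chi(xy)=\sum_\mu\mu(x)\epsilon_\mu(y),
$$
where $\mu$ runs over the characters and $\epsilon_\mu\in H$. The equation $\chi((x+x')y)=\chi(xy)\chi(x'y)$ shows that the $\epsilon_\mu$ are idempotent, hence constant.
Setting $y=1$ and $y=0$, we get $\chi=1$. Thus $H=\Omega$, a contradiction.

For $m\in M$, the function $m(xy)$ is additive in each variable, so it lies in $M\otimes M$.
This turns $M$ into a nonzero cocommutative coalgebra, with counit $m\mapsto m(1)$.
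It has a nonzero finite-dimensional subcoalgebra, whose dual is a commutative algebra and therefore admits a homomorphism to $\Omega$.
Such a homomorphism is an element $\phi\in M$ with $\phi(xy)=\phi(x)\phi(y)$ and $\phi(1)=1$.
\qed

\begin{theorem}
\label{characteristic zero}
If the local ring $A$ of dimension zero contains $\QQ$, then $\Phi$ is algebraic.
\end{theorem}

\proof
Choose $\phi:R\ra S\otimes_B\Omega$ as in the proposition. It makes $\Omega$ an $A$-algebra, so $\Omega$ has characteristic zero and $\QQ\subset B$.
Interchanging $X$ and $Y$, we get a ring homomorphism $S\ra R\otimes_A\bar{k}$.
Composing with an $A$-linear embedding $\bar{k}\subset\Omega$, we obtain $\sigma:S\ra R\otimes_A\Omega$.
By Lemma \ref{polynomial}, the ring homomorphism $\tilde{\phi}\sigma:S\ra S\otimes_B\Omega$ is the canonical one.
In particular, $\sigma$ induces the given map $B\ra\Omega$. Likewise, $\tilde{\sigma}\phi$ is the canonical map.
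So $\tilde{\sigma}$ and $\tilde{\phi}$ are mutually inverse, and $\Omega$ is matched. Now apply Theorem \ref{matched generic}.
\qed

\section{Curvilinear points on flat covers}
\label{curvilinear}

In this section, $k$ is an algebraically closed field. An element of a finite $k$-algebra is called \emph{negligible} if it is killed by all
$k$-algebra homomorphisms to the rings $k[y]/(y^n)$. Images of negligible elements are negligible.
Nonzero elements may well be negligible, for example $uv\in k[u,v]/(u^2,v^2)$.
The following proof adapts the d\'ecalage construction of Berthelot and Ogus (\cite{BO}, \S8) to a Koszul differential whose square vanishes only approximately.

\begin{proposition}
\label{curvilinear m}
Let $m\geq3$, and let $Z$ be a nonzero finite flat algebra over $k[x]/(x^m)$. Then $x\in Z$ is not negligible.
\end{proposition}

\proof
Suppose that $x$ is negligible. Put $W=k[x]_{(x)}$ and $t=x^m$, and let $d\geq1$ be the rank of $Z$ over $W/tW$.
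Choose generators $z_1,\ldots,z_n$ of the algebra $Z$. They give a closed embedding $\Spec(Z)\subset\PP^n_W$, say with ideal sheaf $\shK$.
Let $P\ra\PP^n_W$ be the normalized blowing-up of $\shK$, and $\shI=\shK\O_P$ the resulting invertible ideal.
The scheme $P$ is flat and projective over $W$. Since $t\in\shK$, its generic fiber is projective space, and $\shI$ is trivial there.

We claim that $x\in\shI$. As $P$ is normal, it suffices to check this at the generic points $\zeta$ of the divisor defined by $\shI$.
By Cohen's Structure Theorem, $\O_{P,\zeta}/\shI_\zeta\simeq\kappa[y]/(y^j)$ as $k$-algebras, for some field $\kappa$.
If $Z\ra\kappa[y]/(y^j)$ did not kill $x$, the Nullstellensatz would allow us to specialize the coefficients to $k$ without killing $x$.
This proves the claim. Since $m\geq3$, we get
\begin{equation}
\label{t small}
t\in x\shI^2.
\end{equation}

Choose $d\times d$ matrices $N_j$ over $W$ that lift multiplication by $z_j$. With homogeneous coordinates $T_0,\ldots,T_n$ and the standard basis $e_1,\ldots,e_n$ of $W^n$, define
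$$
M^i=\bigwedge\nolimits^i(W^n)\otimes W^d\otimes\O_{\PP^n}(i),\qquad
\partial=\sum_{j=1}^ne_j\wedge(T_j-T_0N_j):M^i\lra M^{i+1}.
$$
The $N_j$ commute modulo $t$, so $\partial^2=t\theta$ for some map $\theta$ of degree two. It commutes with $\partial$, because $t$ is a regular element.
Over the affine space with coordinates $w_j=T_j/T_0$, the complex $M/tM$ is the Koszul complex for the regular sequence $w_j-z_j$ in $Z[w_1,\ldots,w_n]$.
Near the hyperplane $T_0=0$ it is exact, because locally one of the matrices $T_j-T_0N_j$ is invertible.
So $M/tM$ is a locally free resolution, over $\O_{\PP^n}/t\O_{\PP^n}$, of a sheaf annihilated by $\shK$.
Consequently, for each section $f$ of $\shK$ over an affine open set, there are maps $h$ and $\rho$ of degrees $-1$ and $0$ with
\begin{equation}
\label{homotopy}
\partial h+h\partial=f+t\rho.
\end{equation}

Now pull everything back to $P$, and consider the coherent subsheaves
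$$
L^i=\{v\in\shI^iM^i\mid\partial v\in\shI^{i+1}M^{i+1}\}.
$$
They are flat over $W$, contain $\shI^{i+1}M^i$, and coincide with $M^i$ on the generic fiber.
Let $v$ be a local section of $L^i$. By \eqref{t small}, the section $v'=(t/x)\theta v$ lies in $\shI^{i+2}M^{i+2}$,
and $\partial v'=(t/x)\theta\partial v$ lies in $\shI^{i+3}M^{i+3}$. Hence $v'\in L^{i+2}$.
As $\partial^2v=xv'$, we conclude that $\partial L^i\subset L^{i+1}$, and that $L/xL$ is a complex.

This complex is exact. Locally on $P$, the ideal $\shI$ is generated by some $f$ as in \eqref{homotopy}. Put $h'=h/f$. For $v\in L^i$ we have
$h'v\in\shI^{i-1}M^{i-1}$, and
$$
\partial h'v+h'\partial v=v+(t/f)\rho v.
$$
Here $v$ and $h'\partial v$ lie in $\shI^iM^i$, whereas $(t/f)\rho v\in x\shI^{i+1}M^i\subset xL^i$ by \eqref{t small}.
It follows that $h'L^i\subset L^{i-1}$, and that $h'$ is a contracting homotopy for $L/xL$.

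Euler characteristics are constant in flat families, so we may compute those of $L^i/xL^i$ on the generic fiber. This gives
$$
0=\sum_{i=0}^n(-1)^i\chi(L^i/xL^i)=d\sum_{i=0}^n(-1)^i\binom{n}{i}\binom{n+i}{n}=(-1)^nd,
$$
a contradiction.
\qed

\begin{corollary}
\label{curvilinear p}
Suppose that $k$ has characteristic $p>0$, and let $Z$ be a nonzero finite flat algebra over $k[x]/(x^p)$. Then $x\in Z$ is not negligible.
\end{corollary}

\proof
It remains to treat $p=2$. Suppose that $x$ is negligible. By base change of $Z$, each element of square zero in a finite $k$-algebra
then becomes negligible in some finite faithfully flat extension.

Write $Z=k[x,w]/(f_1,\ldots,f_r)$, where $w$ stands for several variables. Let $g_j$ be obtained from $f_j$ by taking square roots of the coefficients,
so that $g_j^2=f_j(x^2,w^2)$. The algebra $C=k[x,w]/(g_1^2,\ldots,g_r^2)$ arises from $Z$ by adjoining square roots of $x$ and of the variables $w$.
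Hence it is nonzero, finite and flat over $k[x]/(x^4)$. Choose a finite faithfully flat extension $C\subset C'$ in which all $g_j$ are negligible.
Each homomorphism $C'\ra k[y]/(y^n)$ then induces a homomorphism on $k[x,w]/(g_1,\ldots,g_r)$.
This algebra is the twist of $Z$ by an automorphism of $k$, so $x$ is negligible in it.
Thus $x$ is negligible in $C'$, which contradicts the proposition for $m=4$.
\qed

\section{Fields of positive characteristic}
\label{positive}

We return to the equivalence $\Phi$, and suppose that $X=\Spec(k)$ for a field $k$. Then $Y=\Spec(B)$ for some local ring $B$ of dimension zero.
Now all $k$-schemes of finite type belong to the site of $X$. The next proof uses an idea of Penon \cite{Pen},
who described open sets inside a topos in terms of the relation of being nowhere equal.

\begin{proposition}
\label{field}
The ring $B$ is a field.
\end{proposition}

\proof
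Say that two morphisms $F\rightrightarrows U$ are \emph{apart} if their equalizer in $\shE$ is empty.
If $U$ is $X$-affine, this means that $F\ra U\times U$ factors over the open complement of the diagonal.
So if $u$ and $u'$ are apart, and $u'':F\ra U$ is arbitrary, then locally on $F$ the morphism $u''$ is apart from $u$ or from $u'$.

Suppose that $\epsilon\in B$ is nonzero and nilpotent. Choose an epimorphism $U\ra S$ from an $X$-affine object,
and a faithfully flat $Y$-affine cover $s:V\ra S$ with a lift $g:V\ra U$. The $Y$-scheme
$$
W=\{(v,v')\in V\times V\mid s(v')=s(v)+\epsilon\}
$$
is flat over $V$, hence a $Y$-affine object. The morphisms $gv$ and $gv'$ from $W$ to $U$ are apart, because $\epsilon$ vanishes on no nonempty flat $Y$-scheme.
Let $v''$ be the last coordinate on $W\times V$. There is a covering of $W\times V$ by flat morphisms from $Y$-affine objects $W_i$
such that, on each $W_i$, the morphism $gv''$ is apart from $gv$ or from $gv'$.

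The scheme $W$ contains the diagonal of the closed fiber of $V$, so the two graphs $v''=v$ and $v''=v'$ in $W\times V$ have a common point.
Choose some $W_i$ whose image contains this point. The preimages of the two graphs in $W_i$ are nonempty, and they are flat over $W$.
So they are nonempty objects of the site of $Y$. On one of them we have $gv''=gv$, and on the other $gv''=gv'$. This is a contradiction.
\qed

\begin{theorem}
\label{characteristic p}
If $X$ is the spectrum of a field $k$ of characteristic $p>0$, then $\Phi$ is algebraic.
\end{theorem}

\proof
We know that $B=l$ is a field. The argument has four steps.

\smallskip
\emph{Step 1: A factorization of Frobenius.}
By Proposition \ref{homomorphism} and compactness, there is a ring homomorphism $R\ra S\otimes_ll'$ for some finite extension $l'$ of $l$.
In particular, $l$ has characteristic $p$. After composing with a power of the Frobenius $\Fr$, we may assume that $l'$ is separable.
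Restricting to the finite locally constant sheaf $\Spec(l')$, we get a ring homomorphism $R\ra S$ over it. The same applies with $X$ and $Y$ interchanged.
Restriction to a connected finite locally constant sheaf replaces $k$ and $l$ by finite separable extensions.
In light of Proposition \ref{algebraic}, we may thus assume that there are ring homomorphisms
$$
\phi:R\lra S\quad\text{and}\quad\psi:S\lra R.
$$
By Lemma \ref{polynomial}, both composites are powers of Frobenius, and in particular epimorphisms.
Write $\psi\phi=\Fr^\nu$, and choose the pair $(\phi,\psi)$ with $\nu$ minimal. If $\nu=0$, then $\phi$ is bijective and we are done.
Seeking a contradiction, we assume $\nu\geq1$.

For each power $q\geq p$ of $p$, let $\alpha_q\subset R$ and $\beta_q\subset S$ be the kernels of $x\mapsto x^q$.
The homomorphism $\phi$ does not kill $\alpha_p$, for otherwise it would factor over $\Fr$, contradicting minimality. Likewise, $\psi$ does not kill $\beta_p$.

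\smallskip
\emph{Step 2: Let $k'$ be a finite extension of $k$, and $T=\Spec(k'[y]/(y^q))$. Then $\phi:\Gamma(T,R)\ra\Gamma(T,S)$ is injective.}
Each nonzero ideal of $k'[y]/(y^q)$ contains $y^{q-1}$, and $T\ra\alpha_q$ is a covering.
So it suffices to show $\phi(y)^{q-1}\neq0$ in $\Gamma(\alpha_q,S)$. Let $n\leq q$ be minimal with $\phi(y)^n=0$.
Since $\alpha_q$ is a subgroup, $(\phi(y_1)+\phi(y_2))^n=0$ on $\alpha_q\times\alpha_q$.
By the K\"unneth formula for $Y$, the products $\phi(y_1)^i\phi(y_2)^j$ with $i,j<n$ are linearly independent over $l$.
So $p$ divides $\binom{n}{i}$ for $0<i<n$, and $n$ is a power of $p$.
If $n<q$, then $\phi(y^{q/p})=0$. But $y^{q/p}:\alpha_q\ra\alpha_p$ is an epimorphism, so $\phi$ would kill $\alpha_p$. Hence $n=q$.

By symmetry, $\psi$ is injective on the sections over the $Y$-affine objects of the form $\Spec(l'[z]/(z^q))$, where $l'$ is a finite extension of $l$.

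\smallskip
\emph{Step 3: With $T$ as above and $Q=qp^\nu$, the $l$-algebra $\Gamma(T,S)$ embeds into $l'[z]/(z^Q)$ for some finite extension $l'$ of $l$.}
The K\"unneth formula gives
$$
\Gamma(T,S)=l'\otimes_l\Gamma(\alpha_q,S),\qquad l'=\Gamma(\Spec(k'),S).
$$
The object $\Spec(k')$ has only the two trivial subobjects, so the nonzero elements of $l'$ vanish nowhere.
They therefore become units on a $Y$-affine object covering $\Spec(k')$. Evaluating at a closed point of that object, we see that $l'$ is a finite field extension of $l$.

Let $G\subset\beta_Q$ be the image of $\phi:\alpha_Q\ra\beta_Q$. Then $\psi(G)=\Fr^\nu(\alpha_Q)=\alpha_q$, which gives an inclusion $\Gamma(\alpha_q,S)\subset\Gamma(G,S)$.
Choose an epimorphism $\Spec(D)\ra\alpha_Q$ from a $Y$-affine object. The resulting map
$$
N=\Gamma(\beta_Q,S)=l[z]/(z^Q)\lra D
$$
is injective, by Step 2. It splits as a map of $N$-modules, because the ring $N$ is self-injective.
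So $N$ is the equalizer of $D\rightrightarrows D\otimes_ND$. On the other hand, $G$ is the image of $\Spec(D)\ra\beta_Q$,
hence the coequalizer of $\Spec(D\otimes_ND)\rightrightarrows\Spec(D)$. Thus $\Gamma(G,S)=N$, and the assertion follows.

\smallskip
\emph{Step 4: Conclusion.}
Choose an epimorphism $V\ra\alpha_p$ from a $Y$-affine object. Let $x$ be the coordinate on $\alpha_p$, and let $s\in\Gamma(V,S)$ be the pullback of $\phi(x)$.
Since $\nu\geq1$, we have
$$
\psi(s)=x^{p^\nu}=0.
$$
Choose a faithfully flat $X$-affine cover $\Spec(Z)\ra\alpha_p$ that lifts to $V$. By \cite{EGA}, Corollary 17.16.2, we may take it quasifinite, and then $Z$ is finite over $k$.
Corollary \ref{curvilinear p} provides a homomorphism $Z\ra\bar{k}[y]/(y^n)$ that does not kill $x$.
If $q\geq n^2$ is a power of $p$, then $y\mapsto y^{\lceil q/n\rceil}$ embeds $\bar{k}[y]/(y^n)$ into $\bar{k}[y]/(y^q)$.
So we get a morphism $T\ra\Spec(Z)$, with $T$ as in Step 2, such that $x\neq0$ on $T$.

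By Step 2, the pullback of $s$ along $T\ra V$ is nonzero. By Step 3, the composite
$$
\Gamma(V,S)\lra\Gamma(T,S)\subset l'[z]/(z^Q)
$$
is an $l$-algebra homomorphism that does not kill $s$. It defines a morphism of $Y$-affine objects $\Spec(l'[z]/(z^Q))\ra V$.
The pullback of $s$ along this morphism is nonzero, but it is killed by $\psi$. This contradicts the symmetric version of Step 2.
\qed

\medskip
Putting everything together, we arrive at the main result:

\begin{theorem}
\label{main}
Let $X$ be a scheme whose local ring at each generic point is a field or contains $\QQ$, and let $Y$ be an arbitrary scheme.
Then each equivalence of categories $\Phi:Y_\fppf\ra X_\fppf$ is isomorphic to $f^*$ for a unique isomorphism $f:X\ra Y$,
and the isomorphism $\Phi\simeq f^*$ is unique.
\end{theorem}

\proof
By Theorems \ref{characteristic zero} and \ref{characteristic p}, the equivalence $\Phi_\eta$ is algebraic for each generic point $\eta$.
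According to Corollary \ref{generic criterion}, $\Phi$ is algebraic. The assertion now follows from Proposition \ref{algebraic}.
\qed

\end{document}
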